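\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Wo}{W^{1,p(x)}_0}

\begin{document}
\title{Simplicity of the first eigenvalue of the $p(x)$-Laplacian characterizes constant exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Franzina and Lindqvist defined the eigenvalues of the $p(x)$-Laplacian through a quotient of Luxemburg norms, and left open whether the first one is simple. We show that in dimension $N\ge2$ simplicity fails for \emph{every} nonconstant $C^1$ exponent: there are smooth star-shaped domains with arbitrarily many linearly independent positive first eigenfunctions. It also fails on every bounded domain, including intervals and balls, for a suitable smooth exponent. Moreover, the first eigenvalue need not be isolated: each of its neighbourhoods may contain uncountably many eigenvalues with positive eigenfunctions. In the other direction, a Picone identity with a logarithmic remainder gives simplicity for radially nondecreasing exponents on balls and, on a fixed smooth domain with connected boundary, for exponents close to a constant.
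\end{abstract}

\section{Introduction and main results}

This paper answers the question of whether the first eigenvalue of the $p(x)$-Laplacian is simple. For a constant exponent the answer comes from Picone's identity. In the form given by Allegretto and Huang \cite{AH}, it yields
\begin{equation}\label{classical}
|\nabla v|^p\ge|\nabla u|^{p-2}\nabla u\cdot\nabla\Big(\frac{v^p}{u^{p-1}}\Big),\qquad u>0,\ v\ge0 .
\end{equation}
The convexity behind \eqref{classical} is the source of three basic facts \cite{An,Li}. On a bounded domain, the first Dirichlet eigenvalue of the $p$-Laplacian is simple, it is isolated, and no other eigenvalue has a positive eigenfunction. The same convexity gives the uniqueness theorem of D\'iaz and Sa\'a \cite{DS} for subhomogeneous equations.

Tak\'a\v c and Giacomoni \cite{TG} and Arora, Giacomoni and Warnault \cite{AGW} carried this method over to $\Delta_{p(x)}u=\dv(|\nabla u|^{p(x)-2}\nabla u)$. They replace the power $p$ in the test function by a constant $r\le\min p$, and obtain uniqueness for source terms that grow more slowly than $u^{r-1}$. Eigenvalue problems, where the growth is $u^{p(x)-1}$, lie outside this range. Identities with the variable power are known \cite{Al,FH}, but they contain a logarithmic term in $\nabla p$ which has no sign.

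Two eigenvalue problems have been studied for this operator. The equation $-\Delta_{p(x)}u=\lambda|u|^{p(x)-2}u$ is not homogeneous, and the infimum of its eigenvalues is often zero \cite{FZZ}. Franzina and Lindqvist \cite{FL} restored homogeneity by minimizing a quotient of two Luxemburg norms. The minimum is positive, it is attained by positive functions, and it gives the best constant in the Poincar\'e inequality. They left its simplicity open. Later work treats higher eigenvalues and stability in the exponent \cite{PS,CS}, and symmetry breaking is discussed numerically in \cite{BCS}. To our knowledge, neither simplicity nor isolation has been decided.

We first fix the notation. Let $\Omega\subset\R^N$ be a bounded domain, that is, a bounded connected open set. Exponents are of class $C^1$ in a neighbourhood of $\overline\Omega$ and satisfy $1<p_-\le p(x)\le p_+<\infty$. Following \cite{FL}, we set
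\[
\varrho(f)=\int\frac{|f|^{p(x)}}{p(x)}\,dx,\qquad \|f\|=\inf\{\gamma>0:\varrho(f/\gamma)\le1\}.
\]
Then $\varrho(f/\|f\|)=1$ for $f\ne0$, and
\begin{equation}\label{nm}
\|f\|\ \text{ lies between }\ \varrho(f)^{1/p_-}\ \text{ and }\ \varrho(f)^{1/p_+}.
\end{equation}
The space $\Wo(\Omega)$ is the closure of $C_c^\infty(\Omega)$ for the norm $\|\nabla u\|$, and its elements are extended by zero. It embeds compactly in $L^{p(x)}$; see \cite{DHHR} for these facts. In particular, given $\Omega$ and $\eta>0$, every set $E$ of small enough measure satisfies
\begin{equation}\label{small}
\|u\,1_E\|\le\eta\|\nabla u\|\qquad\text{for all }u\in\Wo(\Omega).
\end{equation}

\begin{define}
An \emph{eigenfunction} is a critical point $u\in\Wo(\Omega)\setminus\{0\}$ of
\[
R(u)=\frac{\|\nabla u\|}{\|u\|},
\]
and its \emph{eigenvalue} is $\lambda=R(u)$. The \emph{first eigenvalue} is $\lambda_1(\Omega)=\min R$. It is \emph{simple} if all first eigenfunctions are proportional.
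\end{define}

If $\|\nabla u\|=1$, the Euler--Lagrange equation of \cite{FL} reads
\begin{equation}\label{EL}
-\Delta_{p(x)}u=\mu\,\lambda^{p(x)}|u|^{p(x)-2}u,\qquad
\mu=\frac{\int|\nabla u|^{p(x)}}{\int|\lambda u|^{p(x)}}\in\Big[\frac{p_-}{p_+},\frac{p_+}{p_-}\Big].
\end{equation}

Our main result, proved in Section 3, says that the classical theory survives for no nonconstant exponent.

\begin{thm}\label{rigid}
Let $D\subset\R^N$ be a domain, $N\ge2$, and let $p\in C^1(D)$, $p>1$. The following are equivalent.
\begin{enumerate}
\item[(i)] The exponent $p$ is constant.
\item[(ii)] For every smooth star-shaped $\Omega\Subset D$, $\lambda_1(\Omega)$ is simple.
\item[(iii)] For every smooth star-shaped $\Omega\Subset D$, $\lambda_1(\Omega)$ is the only eigenvalue with a positive eigenfunction.
\end{enumerate}
Moreover, if $\nabla p(x_0)\ne0$ and $k\ge2$, then every neighbourhood of $x_0$ contains a smooth star-shaped domain with $k$ linearly independent positive first eigenfunctions.
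\end{thm}

The theorem applies, for instance, to $p(x)=2+\varepsilon x_1$ near the origin, however small $\varepsilon\neq0$ is. The mechanism is that, where $\nabla p\ne0$, small functions are expensive: $\varrho(\nabla v)/\varrho(v)\to\infty$ as $\varrho(v)\to0$. In a domain made of rooms joined by narrow passages, a minimizer therefore either almost vanishes in a room or has a definite mass there. When the sizes of the rooms vary, the minimizer has to jump, and at a jump it is not unique. Rooms and passages are a classical source of multiple solutions for superlinear equations \cite{Da}. Here the effect is produced by $\nabla p$ alone.

In Section 4 we show that isolation fails as well.

\begin{thm}\label{isol}
Let $1<q<N$. There are a bounded domain $\Omega\subset\R^N$ and an exponent $p\in C^\infty(\R^N)$ such that, for every $\varepsilon>0$, the interval $(\lambda_1(\Omega),\lambda_1(\Omega)+\varepsilon)$ contains uncountably many eigenvalues with positive eigenfunctions. One can take $p-q$ as small as desired in any given $C^m$ norm.
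\end{thm}

A nonisolated first eigenvalue was found by Brasco and Franzina \cite{BF} for a different problem, with constant exponent, an $L^r$ constraint with $r<p$, and infinitely many components. In Theorem \ref{isol} the set is connected and both norms have the same exponent.

In Section 5 we fix the domain and choose the exponent. No geometric assumption on $\Omega$ can restore simplicity for all exponents.

\begin{thm}\label{fixed}
Let $\Omega\subset\R^N$ be any bounded domain, $N\ge1$.
\begin{enumerate}
\item[(i)] For every $k\ge2$ there is $p\in C^\infty(\R^N)$ for which $\Omega$ has $k$ linearly independent positive first eigenfunctions.
\item[(ii)] If $\Omega$ is a ball, there is a radial $p\in C^\infty(\R^N)$ for which no first eigenfunction is radial. For $N\ge2$, rotations then give a continuum of normalized first eigenfunctions.
\end{enumerate}
\end{thm}

Section 6 contains what Picone's method still gives.

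\begin{thm}\label{positive}
Let $\Omega$ be a bounded domain of class $C^2$.
\begin{enumerate}
\item[(i)] If a positive eigenfunction $u$ satisfies $\nabla p\cdot\nabla u\le0$ in $\Omega$, then $u$ is a first eigenfunction and $\lambda_1(\Omega)$ is simple.
\item[(ii)] If $\Omega$ is a ball centred at $0$ and $p$ is a nondecreasing function of $|x|$, then $\lambda_1(\Omega)$ is simple.
\item[(iii)] Let $N\ge2$, let $\partial\Omega$ be connected and let $q>1$. There is $\varepsilon=\varepsilon(\Omega,q)>0$ such that $\lambda_1(\Omega)$ is simple whenever $\|p-q\|_{C^1(\overline\Omega)}<\varepsilon$.
\end{enumerate}
\end{thm}

By Theorem \ref{fixed}(ii), monotonicity cannot be dropped in (ii). By Theorem \ref{rigid}, the number $\varepsilon$ in (iii) cannot be independent of $\Omega$.

Finally, Section 7 returns to the equations of \cite{TG,AGW}. Their uniqueness results for a source $u^{q(x)-1}$ require $\max q$ to be below $\min p$. This cannot be weakened to the pointwise condition $q(x)<p(x)$.

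\begin{thm}\label{sub}
Let $\Omega$ be a bounded domain with $\nabla p\ne0$ on $\overline\Omega$, and let $\gamma>\inf\{\varrho(\nabla v)/\varrho(v):v\in\Wo(\Omega)\setminus\{0\}\}$. For all small $\varepsilon>0$, the equation
\[
-\Delta_{p(x)}u=\gamma\,u^{p(x)-1-\varepsilon}\quad\text{in }\Omega
\]
has at least two positive solutions in $\Wo(\Omega)$.
\end{thm}

We do not know whether $\lambda_1$ is simple for affine exponents on convex domains, or whether it is always isolated on smooth domains. The results we quote are collected in the Appendix. From now on we write $p$ for $p(x)$ in formulas.

\section{Picone identity and functions of small amplitude}

\subsection{Picone identity}

The following identity is a rearrangement of those in \cite{Al,FH}. It is written so that the coefficient $\Theta$ of the logarithmic term has a sign and vanishes to second order at $w=1$.

\begin{Lem}\label{picone}
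Let $u,v\in C^1(\Omega)$ be positive, $w=v/u$ and $Z=|\nabla u|^{p-2}\nabla u$. Then
\begin{equation}\label{pic}
\frac{|\nabla v|^p-|\nabla u|^p}{p}=Z\cdot\nabla\Big(u\,\frac{w^p-1}{p}\Big)+B-\Theta\,u\,Z\cdot\nabla p,
\end{equation}
where $\Theta=\int_1^w\sigma^{p-1}\log\sigma\,d\sigma\ge0$ and, for some $c=c(p_-,p_+)>0$,
\[
B=\frac{|\nabla v|^p-|w\nabla u|^p}{p}-w^{p-1}u\,Z\cdot\nabla w\ \ge\ c\,\big(|w\nabla u|+|u\nabla w|\big)^{p-2}|u\nabla w|^2 .
\]
\end{Lem}

\begin{proof}
The derivative of $(w^p-1)/p=\int_1^w\sigma^{p-1}d\sigma$ with respect to $p$ is $\Theta$. Hence
\[
Z\cdot\nabla\Big(u\,\frac{w^p-1}{p}\Big)=|\nabla u|^p\,\frac{w^p-1}{p}+w^{p-1}u\,Z\cdot\nabla w+\Theta\,u\,Z\cdot\nabla p,
\]
which is \eqref{pic}. Since $\nabla v=w\nabla u+u\nabla w$, the term $B$ is the first order Taylor remainder of $|\xi|^p/p$ at $w\nabla u$. The lower bound is the usual one for this remainder.
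\end{proof}

The inequality $\Theta\ge0$ also shows that
\begin{equation}\label{young}
\frac{s^q}{q}\le\frac{s^p}{p}+\frac1q-\frac1p\qquad\text{for }s\ge0,\ 1<q\le p .
\end{equation}

\subsection{A logarithmic inequality}

Integration by parts along a direction in which $p$ is monotone has been used to prove modular Poincar\'e inequalities \cite{FZZ,Al,MRS}. We keep the logarithmic term that it produces.

\begin{Lem}\label{drift}
Let $K$ be a compact set on which $\nabla p\ne0$, and let $M>0$. There is $t>0$ such that every $v\in W^{1,p(x)}(\R^N)$ vanishing outside $K$ satisfies
\begin{equation}\label{gap}
\varrho(v)\le t\quad\Longrightarrow\quad\varrho(\nabla v)\ge M\varrho(v).
\end{equation}
Moreover, $\varrho(v)\le C(\varrho(\nabla v)+1)$ for all such $v$.
\end{Lem}

\begin{proof}
Choose $X\in C_c^\infty(\R^N;\R^N)$ with $X\cdot\nabla p\ge1$ near $K$, and put
\[
F(x,s)=\int_0^{|s|}\sigma^{p-1}\operatorname{sgn}(1-\sigma)\,d\sigma,\qquad
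G(x,s)=\int_0^{|s|}\sigma^{p-1}|\log\sigma|\,d\sigma .
\]
Then $|F|\le|s|^p/p$, $|\partial_sF|\le|s|^{p-1}$ and $\nabla_xF=-G\nabla p$. If $v$ is smooth and supported near $K$, the identity $\int\dv(XF(x,v))=0$ and Young's inequality give
\begin{equation}\label{log}
\int G(x,v)\,dx\le C\big(\varrho(v)+\varrho(\nabla v)\big).
\end{equation}
By density and Fatou's lemma, \eqref{log} holds for all $v$ as in the statement. Note that $G(x,s)/|s|^p\to\infty$, uniformly in $x$, as $|s|\to0$ and as $|s|\to\infty$. The limit at infinity and \eqref{log} give the last assertion.

Suppose now that $\varrho(\nabla v)<M\varrho(v)$. By \eqref{log}, there is $\delta>0$, independent of $v$, such that the set where $|v|<2\delta$ or $|v|>1/\delta$ contributes at most half of $\varrho(v)$. Hence
\[
\varrho(v)\le C\,|\{|v|\ge2\delta\}| .
\]
Let $A=\{|v|>\delta\}$ and $h=\min\{(|v|-\delta)^+,\delta\}$. We have $|A|\le C\varrho(v)$. The Sobolev inequality in $W^{1,1}$ gives
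\[
\delta\,|\{|v|\ge2\delta\}|\le\int h\le C|A|^{1/N}\int_A|\nabla v|\le C|A|^{1/N}\big(|A|+\varrho(\nabla v)\big)\le C\varrho(v)^{1+1/N}.
\]
Thus $\varrho(v)$ is bounded below by a positive constant, which proves \eqref{gap}.
\end{proof}

\subsection{Cutting off a room}

\begin{define}
A Lipschitz function $\chi:\R^N\to[0,1]$ is an \emph{$\eta$-gate} for $\Omega$ if
\[
\|u\nabla\chi\|+\|u\,1_{\{0<\chi<1\}}\|\le\eta\|\nabla u\|\qquad\text{for all }u\in\Wo(\Omega).
\]
\end{define}

Given $\Lambda\ge1$, we set $M=2p_+\Lambda^{p_+}$. This is the value of $M$ with which Lemma \ref{drift} is used in Sections 3 and 4.

\begin{Lem}\label{cut}
There is $C_0=C_0(\Lambda,p_+)\ge4\Lambda$ with the following property. Let $\chi$ be an $\eta$-gate with $\eta\le1/C_0$. Let $u\in\Wo(\Omega)$ satisfy $\|u\|=1$ and $R(u)\le\Lambda$. Assume that $a=\varrho(\chi u)\le1/4$ and $\varrho(\nabla(\chi u))\ge Ma$. Then $v=(1-\chi)u$ satisfies
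\begin{equation}\label{star}
\|v\|\ge\tfrac12,\qquad R(v)\le(1-a+C_0\eta)\,R(u).
\end{equation}
\end{Lem}

\begin{proof}
Let $\lambda=R(u)$, $f=\nabla u/\lambda$ and $g=u\nabla\chi/\lambda$. Then $\varrho(f)=1$ and $\|g\|\le\eta$. By convexity,
\[
\varrho(h\pm g)\le(1-\eta)^{1-p_+}\varrho(h)+\eta\qquad\text{for every }h.
\]
We apply this to $h=\chi f$ and to $h=(1-\chi)f$. Since $\chi^p+(1-\chi)^p\le1$, we obtain
\[
\varrho\big(\nabla(\chi u)/\lambda\big)+\varrho(\nabla v/\lambda)\le1+C\eta .
\]
The first term is at least $\Lambda^{-p_+}Ma=2p_+a$. So $\varrho(\nabla v/\lambda)\le1-2p_+a+C\eta$, and \eqref{nm} gives $\|\nabla v\|\le\lambda(1-2a+C\eta)$. On the other hand,
\[
\|v\|\ge\varrho(v)\ge1-a-\varrho(u\,1_{\{0<\chi<1\}})\ge1-a-\Lambda\eta\ge\tfrac12 .
\]
Dividing the two bounds gives \eqref{star}.
\end{proof}

The next lemma produces positive eigenfunctions that almost vanish in prescribed rooms.

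\begin{Lem}\label{local}
Let $I$ be a finite set. For $j\in I$, let $\chi_j$ be an $\eta_j$-gate and let $t_j>0$ be such that \eqref{gap} holds with $t=t_j$ for all $v=\chi_ju$, $u\in\Wo(\Omega)$. Assume that the $\chi_j$ have disjoint supports, that $\sum t_j\le1/4$, and that $C_0\eta_j<2^{-p_+}t_j$. Put
\[
\mathcal A_I=\{u\in\Wo(\Omega):\|u\|=1,\ \varrho(\chi_ju)\le t_j\text{ for all }j\in I\},\qquad\lambda^I=\inf_{\mathcal A_I}R .
\]
If $\lambda^I\le\Lambda$, then $\lambda^I$ is attained, and every minimizer satisfies $\varrho(\chi_ju)<2^{-p_+}t_j$ for all $j\in I$. Moreover, $\lambda^I$ is an eigenvalue with a positive eigenfunction.
\end{Lem}

\begin{proof}
The constraints are preserved by convergence in $L^{p(x)}$, so a minimizer $u$ exists. Suppose that
\[
J=\{j\in I:\varrho(\chi_ju)\ge2^{-p_+}t_j\}
\]
is not empty. The function $\chi=\sum_J\chi_j$ is a gate of size $\sum_J\eta_j$. Since the supports are disjoint, Lemma \ref{cut} applies to it. For $v=(1-\chi)u$ it gives $\|v\|\ge1/2$ and $R(v)<R(u)$.

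If $j\notin J$, then $\varrho(\chi_jv/\|v\|)\le2^{p_+}\varrho(\chi_ju)<t_j$. If $j\in J$, then $\|\chi_jv\|\le\Lambda\eta_j$, so $\varrho(\chi_jv/\|v\|)\le2\Lambda\eta_j<t_j$. Thus $v/\|v\|\in\mathcal A_I$, which contradicts minimality.

Hence no constraint is active, and $|u|$ is a local minimizer of $R$. It is an eigenfunction, and it is positive by Theorem \ref{reg}.
\end{proof}

\section{Application to the simplicity of the first eigenvalue}

\textbf{Proof of Theorem \ref{rigid}.}
That (i) implies (ii) and (iii) is classical, and is also contained in Theorem \ref{positive}(i). If $p$ is not constant, we may assume that $\nabla p\ne0$ on a ball $K=\overline{B_{2r}}\subset D$ centred at $0$, with $r$ as small as we like. Fix $k\ge2$.

\medskip\noindent\textbf{Step 1:} The domains.

Choose nonzero smooth functions $h_1,\dots,h_k:S^{N-1}\to[0,1]$ with pairwise disjoint supports $S_1,\dots,S_k$. The union of the $S_j$ misses an open subset of the sphere. Let
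\[
\Delta=\{s\in[0,1]^k:s_1+\dots+s_k=1\}.
\]
For $s\in\Delta$ and small $\varepsilon>0$, we write $\hat x=x/|x|$ and set
\[
\Omega_{\varepsilon,s}=B_\varepsilon\cup\Big\{x\neq0:\ |x|<\varepsilon+r\sum_js_jh_j(\hat x)\Big\}\subset K .
\]
This domain is smooth and star-shaped. Some $s_j$ is at least $1/k$, so it contains one of $k$ fixed open sets. Therefore $\lambda_1(\Omega_{\varepsilon,s})\le\Lambda_0$ for some $\Lambda_0\ge1$ independent of $\varepsilon$ and $s$.

\medskip\noindent\textbf{Step 2:} The gates.

Choose smooth functions $\xi_j:S^{N-1}\to[0,1]$ with disjoint supports and $\xi_j=1$ near $S_j$. Let $\ell(\tau)$ be equal to $0$ for $\tau\le\varepsilon$, to $1$ for $\tau\ge\sqrt\varepsilon$, and affine in $\log\tau$ in between. Put $\chi_j(x)=\ell(|x|)\xi_j(\hat x)$. We claim that the $\chi_j$ are $\eta_\varepsilon$-gates for every $\Omega_{\varepsilon,s}$, with $\eta_\varepsilon\to0$ as $\varepsilon\to0$.

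If $x\in\Omega_{\varepsilon,s}$ and $|x|>\varepsilon$, then $\hat x\in\bigcup S_i$. Hence, within $\Omega_{\varepsilon,s}$, the set $\{0<\chi_j<1\}$ lies in $E=\{\varepsilon<|x|<\sqrt\varepsilon\}$, and
\[
|\nabla\chi_j|\le\frac{2\cdot1_E}{|x|\,|\log\varepsilon|}.
\]
In view of \eqref{small}, applied in $B_{2r}$, it is enough to show that $\varrho(1_E\,u/|x|)\le C$ whenever $u\in\Wo(\Omega_{\varepsilon,s})$ and $\|\nabla u\|=1$.

Let $A=\{\tau<|x|<2\tau\}$ with $\varepsilon\le\tau\le\sqrt\varepsilon$. Let $a$ and $b$ be the infimum and supremum of $p$ on $A$, so that $b-a\le C\tau$. The function $u$ vanishes on a fixed proportion of the connected set $A$. The Sobolev--Poincar\'e inequality therefore gives
\[
\frac1{|A|}\int_A\Big|\frac u\tau\Big|^b\le C\Big(\frac1{|A|}\int_A|\nabla u|^a\Big)^{b/a}\le\frac C{|A|}\int_A|\nabla u|^a .
\]
In the last inequality we used that the mean is at most $C\tau^{-N}$ and that $\tau^{-N(b-a)/a}$ is bounded. It follows that
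\[
\int_A|u/\tau|^p\le C|A|+C\int_A|\nabla u|^p .
\]
Summing over $\tau=2^i\varepsilon$ proves the claim.

\medskip\noindent\textbf{Step 3:} A gap for the masses.

Take $\Lambda=\Lambda_0$, and let $t<1/(2k)$ be given by Lemma \ref{drift} for $K$. Let $u$ be a first eigenfunction of $\Omega_{\varepsilon,s}$ with $\|u\|=1$, and put $m_j(u)=\varrho(\chi_ju)$. If $m_j(u)\le t$, then \eqref{star} and the minimality of $u$ give $m_j(u)\le C_0\eta_\varepsilon$. So, for small $\varepsilon$ and each $j$,
\begin{equation}\label{dich}
\text{either}\quad m_j(u)\le C_0\eta_\varepsilon\quad\text{or}\quad m_j(u)>t .
\end{equation}
By \eqref{small}, $\sum_jm_j(u)\ge1-\varrho(u1_{B_{\sqrt\varepsilon}})\ge1/2$ for small $\varepsilon$. Hence the second alternative occurs for some $j$. It cannot occur when $s_j=0$, because then $\chi_j=0$ on $\Omega_{\varepsilon,s}$.

\medskip\noindent\textbf{Step 4:} Multiplicity.

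Fix a small $\varepsilon$. Let $Y_j$ be the set of $s\in\Delta$ for which $\Omega_{\varepsilon,s}$ has a nonnegative first eigenfunction $u$ with $\|u\|=1$ and
\begin{equation}\label{tri}
m_i(u)\le C_0\eta_\varepsilon\ \text{ for }i<j,\qquad m_j(u)\ge t .
\end{equation}
By Step 3, every $s\in\Delta$ belongs to some $Y_j$ with $s_j>0$.

The sets $Y_j$ are closed. Indeed, let $s^n\to s$, with corresponding eigenfunctions $u_n$. Along a subsequence, $u_n\to u$ in $L^{p(x)}$ and $\nabla u_n\rightharpoonup\nabla u$. The limit vanishes outside the smooth domain $\Omega_{\varepsilon,s}$, so it belongs to $\Wo(\Omega_{\varepsilon,s})$. Every function in $C_c^\infty(\Omega_{\varepsilon,s})$ is a competitor for $u_n$ when $n$ is large. Thus $u$ is a first eigenfunction, and it satisfies \eqref{tri}.

By Theorem \ref{kkm}, the $Y_j$ have a common point $s(\varepsilon)$. We obtain positive first eigenfunctions $u^1_\varepsilon,\dots,u^k_\varepsilon$ of $\Omega_{\varepsilon,s(\varepsilon)}$, where $u_\varepsilon^j$ satisfies \eqref{tri}. Along a sequence $\varepsilon\to0$, they converge in $L^{p(x)}$ to functions $u^1,\dots,u^k$. By \eqref{tri}, $\xi_i(\hat x)u^j=0$ for $i<j$, while $\xi_j(\hat x)u^j\ne0$. So the $u^j$ are linearly independent, and the same is true of the $u_\varepsilon^j$ for small $\varepsilon$ in the sequence. This proves the last assertion of the theorem and shows that (ii) fails.

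\medskip\noindent\textbf{Step 5:} A positive eigenfunction above the first eigenvalue.

Take $k=2$ and $s=(1-\sigma,\sigma)$. The set $E'=\Omega_{\varepsilon,s}\cap\{\chi_1<1\}$ lies in $B_{\sqrt\varepsilon}\cup B_{\varepsilon+r\sigma}$. By \eqref{small}, we can fix $\sigma>0$ so that, for all small $\varepsilon$,
\[
\|u1_{E'}\|\le\frac{\|\nabla u\|}{2\Lambda_0}\qquad\text{for all }u\in\Wo(\Omega_{\varepsilon,s}).
\]
Now choose $\Lambda\ge1$ larger than the quotient $R$ of some test function supported in $\{0<|x|<r\sigma h_2(\hat x)\}$. On this set $\chi_1=0$. Choose $t_1\le1/4$ by Lemma \ref{drift}, and then $\varepsilon$ so small that Lemma \ref{local} applies with $I=\{1\}$. It gives a positive eigenfunction $u$ with $\|u\|=1$ and $\varrho(\chi_1u)\le1/4$. Then $\|u1_{E'}\|\ge3/4$, so that
\[
R(u)\ge\tfrac32\Lambda_0>\lambda_1(\Omega_{\varepsilon,s}).
\]
Thus (iii) fails. \qed

\section{Application to the isolation of the first eigenvalue}

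\textbf{Proof of Theorem \ref{isol}.}
We build a chain of rooms. Using a room lowers the quotient, but leaving it almost empty is locally optimal.

\medskip\noindent\textbf{Step 1:} The exponent.

For $j\ge0$, let $x_j=2^{-j}e_1$ and $r_j=2^{-j}/10$. The balls $B(x_j,3r_j)$ are disjoint. Choose $\beta\in C_c^\infty(B_3)$ with $\beta\ge0$ and $\beta(y)=|y|^2$ in a neighbourhood of $\overline{B_2}$. Put
\[
p(x)=q+\sum_{j\ge1}\delta_j\,\beta\Big(\frac{x-x_j}{r_j}\Big),\qquad\delta_j=\delta\,2^{-j^2}.
\]
This function is smooth, and it tends to $q$ in every $C^m$ norm as $\delta\to0$. We take $\delta>0$ small enough that $p_+<N$.

Let $\omega_0=B(x_0,r_0)$. Our domain will lie between $\omega_0$ and $B_2$. Set $\lambda_0=\lambda_1(B_2)$ and $\Lambda=1+\lambda_1(\omega_0)$.

\medskip\noindent\textbf{Step 2:} The rooms.

Fix $j\ge1$, and let $\phi\in C_c^\infty(B(x_j,r_j))$ be equal to $1$ on $B(x_j,r_j/2)$. As in \cite{FZZ}, for small $\tau>0$ we have
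\[
\varrho(\tau\nabla\phi/\lambda_0)\le C\tau^{q+\delta_j/4},\qquad\varrho(\tau\phi)\ge c\,\tau^{q+\delta_j/9}.
\]
Since $p_+<N$, test functions vanishing near $x_j$ are dense. So there are $\sigma_j\in(0,r_j/4)$ and $\psi_j\in C_c^\infty(\omega_j)$, where $\omega_j=\{\sigma_j<|x-x_j|<r_j\}$, such that
\[
a_j:=\varrho(\psi_j)\in(0,1],\qquad\varrho(\nabla\psi_j/\lambda_0)\le\frac{a_j}{4p_+}.
\]
Let $v\in\Wo(B_2)$ vanish on $\omega_j$, with $\|v\|=1$. Then $R(v)\ge\lambda_0$, and therefore
\[
\varrho(v+\psi_j)=1+a_j,\qquad\varrho\big(\nabla(v+\psi_j)/R(v)\big)\le1+\frac{a_j}{4p_+}.
\]
By \eqref{nm} and the inequality $(1+a_j)^{1/p_+}\ge1+a_j/(2p_+)$,
\begin{equation}\label{gain}
R(v+\psi_j)\le\theta_jR(v),\qquad\theta_j=\frac{1+a_j/(4p_+)}{1+a_j/(2p_+)}<1 .
\end{equation}

\medskip\noindent\textbf{Step 3:} The passages.

The gradient of $p$ does not vanish on $K_j=\{\sigma_j\le|x-x_j|\le2r_j\}$. Let $t_j\le2^{-j-2}$ be given by Lemma \ref{drift} for $K_j$. Choose $\eta_j>0$ with
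\begin{equation}\label{eta}
C_0\eta_j<2^{-p_+}t_j,\qquad\theta_j(1+C_0\eta_j)<1 .
\end{equation}
Let $\chi_j\in C_c^\infty(B(x_j,2r_j);[0,1])$ be equal to $1$ on $B(x_j,r_j)$.

For $j\ge0$, let $T_j$ be a thin open cylinder around the segment from $x_j-\frac12r_je_1$ to $x_{j+1}+\frac12r_{j+1}e_1$. Put
\[
\Omega=\bigcup_{j\ge0}(\omega_j\cup T_j).
\]
This is a bounded domain, and $\Omega\cap B(x_j,2r_j)\subset K_j$ for $j\ge1$. The set $\Omega\cap\{0<\chi_j<1\}$ lies in $T_{j-1}\cup T_j$. By \eqref{small}, applied in $B_2$, we can make the cylinders so thin that every $\chi_j$ is an $\eta_j$-gate. This imposes at most two conditions on each cylinder.

\medskip\noindent\textbf{Step 4:} The eigenvalues.

Let $I\subset\{1,2,\dots\}$ be finite. The class $\mathcal A_I$ contains all normalized test functions supported in $\omega_0$, so $\lambda^I\le\Lambda$. By Lemma \ref{local}, $\lambda^I$ is an eigenvalue with a positive eigenfunction. Also $\lambda^\emptyset=\lambda_1(\Omega)$. We claim that
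\begin{equation}\label{perfect}
\lambda^{I\cup\{j\}}>\lambda^I\ \text{ for }j\notin I,\qquad\lim_{j\to\infty}\lambda^{I\cup\{j\}}=\lambda^I .
\end{equation}

Let $u$ be a minimizer in $\mathcal A_{I\cup\{j\}}$, and let $v$ be the function $(1-\chi_j)u$ divided by its norm. By Lemmas \ref{cut} and \ref{local}, we have $v\in\mathcal A_I$ and $R(v)\le(1+C_0\eta_j)R(u)$. Moreover, $v$ vanishes on $\omega_j$. Since $\|v+\psi_j\|\ge1$ and $\chi_i\psi_j=0$ for $i\in I$, the normalization of $v+\psi_j$ also belongs to $\mathcal A_I$. Now \eqref{gain} and \eqref{eta} give the strict inequality in \eqref{perfect}.

Next, a minimizer in $\mathcal A_I$ satisfies the constraints strictly. It is therefore a limit in $\Wo(\Omega)$ of functions in $\mathcal A_I\cap C_c^\infty(\Omega)$. Each of them vanishes near the origin, and so belongs to $\mathcal A_{I\cup\{j\}}$ for large $j$. This gives the limit in \eqref{perfect}.

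By \eqref{perfect}, the closure of $\{\lambda^I:I\text{ finite}\}$ is a perfect set whose minimum is $\lambda_1(\Omega)$. Every neighbourhood of a point of a perfect set contains uncountably many of its points. By Lemma \ref{closed}, all these points are eigenvalues with positive eigenfunctions. \qed

\section{Application to a prescribed domain}

Fix a constant $q>\max\{N,|\Omega|\}$ and write $\|f\|_q=(\int|f|^q/q)^{1/q}$. The set
\[
\mathcal B=\{u\in W^{1,q}_0(\Omega):\|\nabla u\|_q\le1\}
\]
is compact in $C(\overline\Omega)$. Put $H=\max_{\mathcal B}\|u\|_q$. Since $q>|\Omega|$, we have $\|u\|_q<\max|u|$ for $u\ne0$.

We shall use exponents $p_n\ge q$ that equal $q$ outside sets whose measure tends to $0$. We write $\varrho_n$ and $\|\cdot\|_n$ for the corresponding modulars and norms. By \eqref{young},
\begin{equation}\label{comp}
\begin{gathered}
\text{if }u_n\in W_0^{1,p_n(x)}(\Omega)\text{ and }\|\nabla u_n\|_n\le1,\\
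\text{then a subsequence converges uniformly to an element of }\mathcal B .
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Proof of Theorem \ref{fixed}(i).}

\noindent\textbf{Step 1:} The limit profiles.

The function $\Gamma(x)=\max_{u\in\mathcal B}u(x)$ is continuous, and $\{\Gamma>H\}$ is a nonempty open subset of $\Omega$. Choose distinct points $x_1,\dots,x_k$ in it. By strict convexity, $\Gamma(x_j)$ is attained by a unique $g_j\in\mathcal B$. This function solves $-\Delta_qg_j=c_j\delta_{x_j}$ with $c_j>0$.

Thus $g_j$ is $C^1$ in $\Omega\setminus\{x_j\}$. It is not $C^1$ near $x_j$, because the divergence of a continuous field cannot be a Dirac mass. Hence the $g_j$ are linearly independent. Fix $\sigma>0$ such that any functions $f_1,\dots,f_k$ with $\max|f_j-g_j|\le\sigma$ are linearly independent.

\medskip\noindent\textbf{Step 2:} The exponents.

Let $\beta\in C_c^\infty(B_1;[0,1])$ be equal to $1$ on $B_{1/2}$. For $s$ in the simplex $\Delta$ and small $\delta>0$, put
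\[
p_{\delta,s}(x)=q+\frac1\delta\sum_js_j\,\beta\Big(\frac{x-x_j}\delta\Big).
\]
We claim that the following holds for small $\delta$ and all $s\in\Delta$: every nonnegative first eigenfunction for $p_{\delta,s}$ with $\|\nabla u\|=1$ satisfies $\max|u-g_j|\le\sigma$ for some $j$ with $s_j>0$.

Consider sequences $\delta_n\to0$ and $s^n\in\Delta$, the exponents $p_n=p_{\delta_n,s^n}$, and such eigenfunctions $u_n$. Let $E_j=B(x_j,\delta_n)$ and $\theta_{j,n}=\|1_{E_j}\|_n\le1$. After passing to a subsequence, $\theta_{j,n}\to\theta_j$, the set $\{j:s^n_j=0\}$ does not depend on $n$, and $u_n\to u\in\mathcal B$ uniformly.

If $s_j^n=0$, then $\theta_j=0$. We may also assume that $s^n_i\ge1/k$ for a fixed index $i$. Then $\theta_i=1$, because for each $c>1$
\[
\varrho_n(c1_{E_i})\ge\frac{|B_{\delta_n/2}|\,c^{1/(k\delta_n)}}{q+1/\delta_n}\longrightarrow\infty .
\]

Next, whenever $v_n\to v$ in $C(\overline\Omega)$,
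\begin{equation}\label{limnorm}
\|v_n\|_n\longrightarrow\mathcal N(v):=\max\Big\{\|v\|_q,\ \max_j\theta_j|v(x_j)|\Big\}.
\end{equation}
The lower bound follows by restricting $v_n$ to each $E_j$ and to the complement of their union. For the upper bound, let $\gamma>\mathcal N(v)$. There are $c>0$ and $\kappa<1$ such that $|v_n|/\gamma\le c$ on $E_j$ and $c\,\theta_{j,n}\le\kappa$ for large $n$. Split $E_j$ according to whether $p_n\le P$ or $p_n>P$, and use $\varrho_n(1_{E_j}/\theta_{j,n})=1$. This gives
\[
\varrho_n(1_{E_j}v_n/\gamma)\le\max\{1,c\}^P|E_j|+\kappa^P .
\]
Letting $n\to\infty$ and then $P\to\infty$, we see that the left side tends to $0$. Hence $\varrho_n(v_n/\gamma)\to(\|v\|_q/\gamma)^q<1$, which proves \eqref{limnorm}.

Test functions $v\in\mathcal B$ that are constant near each $x_j$ are dense in $\mathcal B$. For such $v$ and large $n$, we have $\|\nabla v\|_n=\|\nabla v\|_q\le1$, and so $\|u_n\|_n\ge\|v\|_n$. By \eqref{limnorm}, $u$ maximizes $\mathcal N$ on $\mathcal B$. The maximum is at least $\Gamma(x_i)>H$. Therefore, for some $j$ with $\theta_j>0$,
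\[
\theta_ju(x_j)=\mathcal N(u)\ge\theta_j\Gamma(x_j).
\]
Thus $u=g_j$ and $s_j^n>0$. The claim follows.

\medskip\noindent\textbf{Step 3:} Conclusion.

Fix a small $\delta$. Let $Y_j$ be the set of $s\in\Delta$ for which some nonnegative first eigenfunction, with $\|\nabla u\|=1$, satisfies $\max|u-g_j|\le\sigma$.

This set is closed. Indeed, if $s^n\to s$, the exponents converge uniformly. A subsequence of the eigenfunctions converges uniformly, and weakly in $W^{1,q}_0(\Omega)$, to some $u$. Lower semicontinuity gives $\|\nabla u\|\le1$ for the exponent $p_{\delta,s}$. Since this exponent equals $q$ near $\partial\Omega$, the limit lies in the corresponding space $\Wo(\Omega)$. Comparison with test functions gives $\|u\|\ge1/\lambda_1$. So $u$ is a first eigenfunction with $\|\nabla u\|=1$.

By Step 2 and Theorem \ref{kkm}, the $Y_j$ have a common point. The choice of $\sigma$ completes the proof. \qed

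\medskip\noindent\textbf{Proof of Theorem \ref{fixed}(ii).}
Let $\Omega$ be centred at $0$. The value $H$ is attained by a positive radial function, whose maximum exceeds $H$. So there is a sphere $S=\{|x|=a\}\subset\Omega$, $a>0$, such that
\[
\Gamma_a:=\max\{u|_S:\ u\in\mathcal B\text{ radial}\}>H .
\]
Let $g$ attain this maximum. Choose $\psi\in C_c^\infty(\Omega)$, odd in the first coordinate and equal to that coordinate near $S$. The function $\tau\mapsto\|\nabla(g+\tau\psi)\|_q$ is even and differentiable at $0$, so it equals $1+o(\tau)$. On the other hand, $\max_S(g+\tau\psi)=\Gamma_a+\tau a$ for $\tau>0$.

Fix a small $\tau>0$. Approximate $g$ by a radial test function that is constant near $S$, add $\tau\psi$, and normalize. We obtain $v\in C_c^\infty(\Omega)$ with
\[
\|\nabla v\|_q=1,\qquad|\nabla v|\le1\text{ near }S,\qquad\max_Sv>\Gamma_a .
\]

Let $p_n(x)=q+n\beta(n(|x|-a))$, where now $\beta$ is a function of one variable. For large $n$ we have $\|\nabla v\|_n\le1$, since $|\nabla v|\le1$ wherever $p_n\ne q$. If $0<\gamma<\max_Sv$, then $\varrho_n(v/\gamma)\to\infty$. Hence $\liminf\|v\|_n>\Gamma_a$.

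Now let $u_n$ be radial with $\|\nabla u_n\|_n\le1$. By \eqref{comp}, we may assume that $u_n$ converges uniformly to a radial $u\in\mathcal B$. For $\gamma>\Gamma_a$ and large $n$, we have $|u_n|/\gamma\le1$ near $S$. Therefore $\varrho_n(u_n/\gamma)\to(\|u\|_q/\gamma)^q<1$, and $\limsup\|u_n\|_n\le\Gamma_a$. So, for large $n$, the quotient of $v$ is smaller than that of every radial function. \qed

\section{Application of Picone identity to simplicity}

Let $\Omega$ be of class $C^2$. Let $u$ be a positive eigenfunction with eigenvalue $\lambda$ and $\|\nabla u\|=1$, and let $v$ be any positive eigenfunction. By Theorem \ref{reg}, the ratio $w=v/u$ is bounded above and away from zero. So $u(w^p-1)/p$ is Lipschitz and vanishes on $\partial\Omega$. Using it as a test function in \eqref{EL}, we deduce from \eqref{pic} that
\begin{equation}\label{intpic}
\varrho(\nabla v)-1=\mu\big(\varrho(\lambda v)-1\big)+\int_\Omega B-\int_\Omega\Theta\,u\,Z\cdot\nabla p .
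\end{equation}
First eigenfunctions have constant sign, by Theorem \ref{reg}. It is therefore enough to compare positive ones.

\medskip\noindent\textbf{Proof of Theorem \ref{positive}.}

\noindent(i) Let $v$ be a positive first eigenfunction, scaled so that $\|\lambda v\|=1$. Then $\|\nabla v\|=\lambda_1/\lambda\le1$, so the left side of \eqref{intpic} is nonpositive. On the right side, the first term vanishes, and $B\ge0$, $\Theta\ge0$, $Z\cdot\nabla p\le0$. Hence $B=0$. Thus $w$ is constant, and $v$ is a multiple of $u$.

\medskip\noindent(ii) Minimize $R$ among radial functions, and let $u\ge0$ be a minimizer with $\|\nabla u\|=1$. It satisfies \eqref{EL} against radial test functions, and hence, by averaging, against all test functions. Integrating \eqref{EL} over concentric balls shows that $u$ is nonincreasing in $|x|$. So (i) applies.

\medskip\noindent(iii) Suppose that $p_n\to q$ in $C^1(\overline\Omega)$, and that $u_n\ne v_n$ are positive first eigenfunctions for $p_n$ with $\|\nabla u_n\|=\|\nabla v_n\|=1$. By Theorem \ref{reg}, subsequences converge in $C^1(\overline\Omega)$ to normalized positive eigenfunctions of the $q$-Laplacian. By (i), both limits are the same function.

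We drop the index $n$ and write $d=\dist(\cdot,\partial\Omega)$. The constants below do not depend on $n$. By Hopf's lemma for the limit, there is a collar $A=\{d<d_0\}$ such that, for large $n$,
\[
cd\le u\le Cd\ \text{ in }\Omega,\qquad|\nabla u|\ge c\ \text{ in }A,\qquad\tfrac12\le w\le2 .
\]
The gradients are bounded, so Lemma \ref{picone} gives $B\ge c\,|Z|^2u^2|\nabla w|^2$, both where $p\le2$ and where $p>2$. Also $\Theta\le C(w-1)^2$. Since $\varrho(\nabla v)=\varrho(\lambda v)=1$, identity \eqref{intpic} yields
\begin{equation}\label{E}
\mathcal E:=\int_\Omega|Z|^2u^2|\nabla w|^2\le C\|\nabla p\|_{L^\infty}\int_\Omega(w-1)^2 .
\end{equation}

Let $\bar w$ be the mean of $w$ over the connected set $\{d_0/2<d<d_0\}$, and let $f=w-\bar w$. Poincar\'e's inequality on this set and Hardy's inequality along the normals give
\[
\int_Af^2\le C\int_Ad^2|\nabla w|^2\le C\mathcal E .
\]
In the interior, $\nabla u$ may vanish, and we use the equation as in \cite{FT}. Let $\zeta$ be a cut-off function equal to $1$ on $\Omega\setminus A$ and supported in $\{d>d_0/2\}$. Testing \eqref{EL} with $\zeta^2f^2$ gives
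\[
c\int\zeta^2f^2\le2\int\zeta|f|\,|Z|\,\big(\zeta|\nabla w|+|f||\nabla\zeta|\big).
\]
By Young's inequality, $\int\zeta^2f^2\le C\mathcal E+C\int_Af^2$. Hence $\int_\Omega f^2\le C\mathcal E$.

Finally, $\varrho(\lambda v)=\varrho(\lambda u)$ means that $\int m\,(w-1)=0$ for a weight $m$ comparable to $u^p$. So $|\bar w-1|\le C\|f\|_{L^2}$, and $\int_\Omega(w-1)^2\le C\mathcal E$. For large $n$, \eqref{E} then forces $w\equiv1$, a contradiction. \qed

\section{An application to subhomogeneous equations}

\textbf{Proof of Theorem \ref{sub}.}
For $0\le\varepsilon<p_--1$, consider on $\Wo(\Omega)$ the functional
\[
J_\varepsilon(v)=\varrho(\nabla v)-\gamma\int_\Omega\frac{|v|^{p-\varepsilon}}{p-\varepsilon}.
\]
It is weakly lower semicontinuous. For $\varepsilon>0$ it is coercive, by the last assertion of Lemma \ref{drift}. By \eqref{young}, $J_\varepsilon\ge J_0-\gamma|\Omega|\varepsilon$.

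Let $t$ be given by Lemma \ref{drift} with $K=\overline\Omega$ and $M=\gamma+1$. Then
\begin{equation}\label{well}
J_\varepsilon(v)\ge\varrho(v)-\gamma|\Omega|\varepsilon\qquad\text{whenever }\varrho(v)\le t .
\end{equation}
If $\phi\ne0$ is a test function on whose support $p$ oscillates by less than $\varepsilon$, then $J_\varepsilon(\tau\phi)<0$ for small $\tau>0$. So the minimum of $J_\varepsilon$ on $\{\varrho(v)\le t\}$ is negative. For small $\varepsilon$, \eqref{well} shows that it is attained at some $u_1$ with $\varrho(u_1)<t$. Thus $u_1$ is a nontrivial critical point, and $J_\varepsilon(u_1)\ge-\gamma|\Omega|\varepsilon$.

By the choice of $\gamma$, there is a test function $\psi$ with $J_0(\psi)<0$. For small $\varepsilon$, a global minimizer $u_2$ therefore satisfies
\[
J_\varepsilon(u_2)\le J_\varepsilon(\psi)<-\gamma|\Omega|\varepsilon\le J_\varepsilon(u_1).
\]
Hence $|u_1|$ and $|u_2|$ are distinct nontrivial solutions. They are positive by Theorem \ref{reg}. \qed

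\appendix
\section{Appendix}

We recall boundedness \cite{FZ}, gradient regularity \cite{Fa}, and the strong maximum principle with Hopf's lemma \cite{Zh}. See also \cite[Section 3 and Appendix]{AGW}.

\begin{thm}\label{reg}
Let $u\in\Wo(\Omega)$, $u\ge0$, $u\not\equiv0$, be a weak solution of $-\Delta_{p(x)}u=f(x,u)$, where $0\le f(x,s)\le C(1+s^{p(x)-1})$. Then $u\in C^1(\Omega)$ and $u>0$ in $\Omega$.

If $\Omega$ is of class $C^2$, then $u\in C^{1,\alpha}(\overline\Omega)$ and its outer normal derivative is negative. The exponent $\alpha$ and the $C^{1,\alpha}$ norm are controlled by $\Omega$, $p_\pm$, $C$ and upper bounds for $\|\nabla p\|_{L^\infty}$ and $\|\nabla u\|$.
\end{thm}

The next lemma is the closedness of the spectrum \cite{FL}, keeping track of the sign.

\begin{Lem}\label{closed}
The set of eigenvalues that have a positive eigenfunction is closed.
\end{Lem}

\begin{proof}
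Let $u_n>0$ solve \eqref{EL} with $\|\nabla u_n\|=1$ and with eigenvalues tending to $\lambda$. Along a subsequence, $\mu_n$ converges, $u_n\to u$ in $L^{p(x)}$ and $\nabla u_n\rightharpoonup\nabla u$. Testing \eqref{EL} with $u_n-u$ gives
\[
\int|\nabla u_n|^{p-2}\nabla u_n\cdot\nabla(u_n-u)\to0 .
\]
By strict monotonicity, $\nabla u_n\to\nabla u$ in $L^{p(x)}$. So $u\ge0$ is an eigenfunction with eigenvalue $\lambda$, and it is positive by Theorem \ref{reg}.
\end{proof}

Finally, we use the theorem of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} in the following form.

\begin{thm}\label{kkm}
Let $Y_1,\dots,Y_k$ be closed subsets of $\Delta=\{s\in[0,1]^k:\sum s_j=1\}$. If every $s\in\Delta$ belongs to some $Y_j$ with $s_j>0$, then $Y_1\cap\dots\cap Y_k\ne\emptyset$.
\end{thm}

\end{document}
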